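# Reappearing periodic orbits of delay equations: a complete stability criterion, and nonlinear stability uniform in the delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic solution of $\dot x(t)=f(x(t),x(t-L))$ remains a solution when $N$ periods are added to the delay $L$. Sieber, Wolfrum, Lichtner and Yanchuk gave a criterion for its stability for sufficiently large $N$, under non-degeneracy conditions. We remove these conditions, and we show that their criterion gives stability for every $N\ge0$. Our main result is nonlinear. If the critical spectral curve has non-zero curvature, the orbit attracts a sup-norm neighbourhood whose radius is independent of the delay, with delay-independent constants and at a rate of the optimal order $L^{-3}$. The curvature condition is necessary.

## 1. Introduction

### 1.1 Setting

Let $\tau\in(0,1]$, and let $p:\mathbb R\to\mathbb R^n$ be a non-constant $1$-periodic solution of $\dot p(t)=f(p(t),p(t-\tau))$. We assume that $f$ is $C^2$ near the orbit. Then $p$ solves

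$$\dot x(t)=f(x(t),x(t-L)),\qquad L=\tau+N,\tag{1}$$

for every integer $N\ge0$. Write $g^\tau=g(\cdot-\tau)$, $A=\partial_1f(p,p^\tau)$ and $B=\partial_2f(p,p^\tau)$.

We call $p$ *stable* for $N$ if the Floquet multiplier $1$ is algebraically simple and all other multipliers lie inside the unit circle. This is equivalent to exponential orbital stability with asymptotic phase [1, §2.1], [2]. We call $p$ *unstable* if some multiplier lies outside the unit circle.

Consider the periodic problem

$$\dot y=(A-\mu)y+zBy^\tau,\qquad y(t+1)=y(t).\tag{2}$$

We use the characteristic function $h(\mu,z)$ of [1, Lemma 5 and §3], which is based on [3]. It is holomorphic on $\{\operatorname{Re}\mu>-R_0\}\times\{|z|<e^{R_0}\}$ for some $R_0>0$, and has two properties:

* $h(\mu,z)=0$ if and only if (2) has a non-zero solution.
* In and near the closed right half-plane, the Floquet exponents for the delay $L$ are the zeros of $h(\mu,e^{-L\mu})$, counted with algebraic multiplicity. (For $L<1$, see [3, §4].)

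The *instantaneous spectrum* $\Sigma$ is the set of Floquet exponents of $\dot y=Ay$. These correspond to the zeros of $h(\cdot,0)$.

### 1.2 Previous results

Following Yanchuk and Perlikowski [4], Sieber, Wolfrum, Lichtner and Yanchuk [1, Theorem 6] proved that $p$ is stable for all sufficiently large $N$ under three conditions:

* **(S1)** $\Sigma\subset\{\operatorname{Re}\mu<0\}$.
* **(S2)** $\partial_2h(0,1)\neq0$.
* **(S3)** $h(i\omega,z)\ne0$ for $\omega\in[-\pi,\pi)$ and $0<|z|\le1$, except at $(\omega,z)=(0,1)$.

They also proved instability for large $N$ when an asymptotic spectrum enters the right half-plane. They left the degenerate cases untreated, in particular instantaneous spectrum on the imaginary axis and further tangencies of the spectral curves.

The criterion was extended to $S^1$-symmetric systems in [5] and related to feed-forward rings in [6]. For *equilibria*, Yanchuk, Wolfrum, Pereira and Turaev [7] showed that stability for all large delays is equivalent to stability for all delays. To my knowledge, [1] remains the best general result for periodic orbits of (1).

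These results are spectral. The spectral gap is $O(L^{-3})$, so they give no control, as $N\to\infty$, of the basin of attraction or of transient growth.

### 1.3 New results

Consider the condition

* **(U)** Either $\Sigma$ meets $\{\operatorname{Re}\mu>0\}$, or $h(i\omega,z)=0$ for some real $\omega$ with $i\omega\notin\Sigma$ and some $|z|<1$,

and the set

$$Z=\{(\omega,\varphi)\in[-\pi,\pi)^2:\ \omega\ne0,\ h(i\omega,e^{-i\varphi})=0\}.$$

Neither depends on $N$. The first theorem has no non-degeneracy hypothesis.

**Theorem A (complete criterion).** *If (U) holds, then $p$ is unstable for all large $N$. If (U) fails, then $p$ is not unstable for any $N\ge0$, and the following hold.*

1. *The algebraic multiplicity of the multiplier $1$ equals the order of vanishing of $h$ at $(0,1)$, for every $N$. In particular, $p$ is never stable if $\nabla h(0,1)=0$.*
2. *If $\nabla h(0,1)\ne0$, then $p$ is stable for $N$ if and only if $(\tau+N)\omega\not\equiv\varphi\pmod{2\pi}$ for all $(\omega,\varphi)\in Z$.*
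3. *If $Z$ is infinite, then $p$ is stable for at most finitely many $N$.*

*Consequently, $p$ is stable for all large $N$ if and only if (U) fails, $\nabla h(0,1)\neq0$, $Z$ is finite, and no $(\omega,\varphi)\in Z$ satisfies both $\omega\in2\pi\mathbb Q$ and $\varphi-\tau\omega\in\omega\mathbb Z+2\pi\mathbb Z$. Under (S1)–(S3), $p$ is stable for every $N\ge0$.*

Under (S2), the zeros of $h$ near $(0,1)$ form a graph $z=e^{-\zeta(\mu)}$ with

$$\zeta(\mu)=-c_0\mu+\tfrac12\sigma^2\mu^2+\beta\mu^3+O(\mu^4).\tag{3}$$

The coefficients are real, because (2) is invariant under complex conjugation. The critical spectral curve of [1] is $\operatorname{Re}\zeta(i\omega)=-\sigma^2\omega^2/2+O(\omega^4)$. Thus (S3) gives $\sigma^2\ge0$, and we take $\sigma\geq 0$. The case $\sigma>0$ is the generic quadratic tangency.

**Theorem B (nonlinear stability uniform in the delay).** *Assume (S1)–(S3) and put $\ell=1+L$. The following are equivalent.*

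*(a) $\sigma>0$.*

*(b) There are $\delta,\kappa,C>0$, independent of $N$, with the following property. For every $N\geq0$, every solution of (1) with continuous history and $\varepsilon:=\max_{[-L,0]}|x-p|\le\delta$ is global, and for some $\alpha$ with $|\alpha|\le C\varepsilon$,*

$$|x(t)-p(t-\alpha)|\le C\varepsilon\,e^{-\kappa t/\ell^3}\qquad(t\ge0).\tag{4}$$

*When (a) holds, the constants can be chosen so that also*

$$\inf_{\theta\in\mathbb R}\ \max_{s\in[t,t+1]}|x(s)-p(s-\theta)|\le C\varepsilon\,(1+t/\ell)^{-1/2}e^{-\kappa t/\ell^3}\qquad(t\ge0).\tag{5}$$

*The order $\ell^{-3}$ of the rate in (4) is optimal.*

Histories near any translate of $p$ are covered too: evolve them for a time less than $1$ and apply Gronwall's inequality. So the basin contains a tube of fixed radius around the orbit.

The conditions (S1)–(S3) alone do not even give a uniform bound on transients.

**Theorem C.** *Assume (S1)–(S3), $\sigma=0$ and $\beta\neq0$. Let $C_N$ be constants such that $\sup_{t\ge0}|x-p|\le C_N\varepsilon$ whenever $\varepsilon$ is sufficiently small, depending on $N$. Then $C_N\to\infty$.*

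Section 6 shows that this case occurs. It also gives an orbit that is stable exactly for the integer delays $L\not\equiv3\pmod 4$. We make no claim of uniform nonlinear stability when (S1)–(S3) fail.

### 1.4 Methods and credit

Theorem A uses a spectral-radius argument of the kind used for delay-independent stability of equilibria [8], and a blow-up argument familiar from the theory of stable polynomials.

For Theorem B, we treat the number of round trips through the delay as a new time. This is the space-time picture of [9]; see also [6]. We use the phase modulation of Doelman, Sandstede, Scheel and Schneider [10]. We also follow the $L^\infty$ strategy of de Rijk [11] for wave trains in reaction-diffusion systems, where estimates uniform in the domain length were obtained by Johnson and Perkins [12].

In [11] the critical quadratic term is removed by the Cole–Hopf transform. Here we show instead that the squared phase is an approximate subsolution of a Gaussian recursion. This pointwise statement can be transferred to (1).

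## 2. Proof of Theorem A

**Lemma 1.** *If (U) fails, then $h$ has no zero in $\{\operatorname{Re}\mu>0\}\times\{|z|<1\}$.*

*Proof.* For $\mu\notin\Sigma$, define the compact operator $\mathcal K(\mu)y=(\partial_t+\mu-A)^{-1}(By^\tau)$ on continuous $1$-periodic functions. It is holomorphic in $\mu$, with at most poles on $\Sigma$. Its norm tends to $0$ uniformly as $\operatorname{Re}\mu\to\infty$. For $z\ne0$, problem (2) has a non-zero solution exactly when $1/z$ is an eigenvalue of $\mathcal K(\mu)$.

Let $s(\mu)$ be the logarithm of the spectral radius of $\mathcal K(\mu)$. By Vesentini's theorem [13], the logarithm of the spectral radius of a holomorphic operator family is subharmonic. The function $s$ is $2\pi i$-periodic, since $\mathcal K(\mu+2\pi i)$ is similar to $e^{2\pi i\tau}\mathcal K(\mu)$. Since (U) fails, $\mathcal K$ has no pole in $\operatorname{Re}\mu>0$, and $s\le0$ on $i\mathbb R\setminus\Sigma$.

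Let $i\omega_j$ be the finitely many points of $\Sigma\cap i\mathbb R$ modulo $2\pi i$. Near $i\omega_j$ we have $s\le C+C\log(1/|\mu-i\omega_j|)$. On $\operatorname{Re}\mu>0$, the function

$$b(\mu)=\sum_j\operatorname{Re}\,(1-e^{i\omega_j-\mu})^{-1/2}$$

is harmonic, periodic and non-negative. Near $i\omega_j$ it is bounded below by a positive multiple of $|\mu-i\omega_j|^{-1/2}$.

For $\eta>0$, the function $s-\eta b$ therefore has non-positive upper limit at every boundary point of the half-cylinder $\{\operatorname{Re}\mu>0\}/2\pi i\mathbb Z$, and at infinity. The maximum principle and $\eta\to0$ give $s\le0$. This excludes zeros with $0<|z|<1$. Zeros with $z=0$ are excluded because $\Sigma$ does not meet $\{\operatorname{Re}\mu>0\}$. ∎

**Instability.** This part follows [1]. Suppose (U) holds. If $h(\mu_0,0)=0$ with $\operatorname{Re}\mu_0>0$, then $h(\mu,e^{-L\mu})\to h(\mu,0)\not\equiv0$ near $\mu_0$. Hurwitz's theorem gives exponents tending to $\mu_0$.

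Otherwise $h(i\omega,e^{-w_0})=0$ with $\operatorname{Re}w_0>0$ and $h(i\omega,0)\ne0$. Choose integers $k_L$ with $2\pi k_L/L\to\omega$. By Hurwitz's theorem, $w\mapsto h((2\pi ik_L+w)/L,e^{-w})$ has zeros $w_L\to w_0$. Then $(2\pi ik_L+w_L)/L$ is an exponent with positive real part.

From now on suppose that (U) fails. By Lemma 1, no exponent has positive real part, for any $N$.

**Parts 1 and 2.** Put $H(\mu,w)=h(\mu,e^{-w})$. Let $H_m$ be the lowest non-zero homogeneous term of its Taylor series at $0$, of degree $m$. By Lemma 1, the functions $\eta^{-m}H(\eta\mu,\eta w)$ have no zeros in $\{\operatorname{Re}\mu>0,\operatorname{Re}w>0\}$. They converge locally uniformly to $H_m$ as $\eta\downarrow0$. By Hurwitz's theorem, $H_m$ has no zeros there either, so $H_m(1,L)\ne0$. Hence

$$h(\mu,e^{-L\mu})=H_m(1,L)\mu^m+O(\mu^{m+1})$$

vanishes to order exactly $m$. This proves part 1. The remaining multipliers on the unit circle are the numbers $e^{i\omega}$ with $(\omega,L\omega\bmod2\pi)\in Z$. This proves part 2.

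**Part 3.** If infinitely many points of $Z$ have the same $\omega$, then $h(i\omega,\cdot)\equiv0$, and $p$ is never stable.

Otherwise there are $(\omega_j,\varphi_j)\in Z$ converging to a point $(\omega_*,\varphi_*)$, with all $\omega_j$ strictly on one side of $\omega_*$, say $\omega_j>\omega_*$. Divide $h(i\omega,e^{-i\varphi})$ by the largest possible power of $\omega-\omega_*$. By Weierstrass preparation and Puiseux's theorem, for some integer $q\geq1$ the zeros near $\varphi_*$ with $\omega=\omega_*+s^q$ are given by finitely many holomorphic functions $\varphi(s)$. One of these is real along a sequence $s\downarrow0$, and hence for all small real $s$.

So there are an interval $I$ avoiding $2\pi\mathbb Z$ and a continuous real function $\varphi$ on $I$ with $h(i\omega,e^{-i\varphi(\omega)})=0$. For large $L$, the function $L\omega-\varphi(\omega)$ takes a value in $2\pi\mathbb Z$ on $I$. This gives a multiplier different from $1$ on the unit circle.

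**The consequences.** Fix $(\omega,\varphi)\in Z$. If $\omega\notin2\pi\mathbb Q$, the congruence $(\tau+N)\omega\equiv\varphi$ has at most one solution $N$. If $\omega\in2\pi\mathbb Q$, it has infinitely many when $\varphi-\tau\omega\in\omega\mathbb Z+2\pi\mathbb Z$, and none otherwise. This gives the criterion. Under (S1)–(S3), condition (U) fails, $\nabla h(0,1)\ne0$ and $Z=\emptyset$. ∎

## 3. The linear round-trip operator

In Sections 3–5 we assume (S1)–(S3). The symbol $\|\cdot\|$ denotes the sup norm on $\mathbb R$ or the associated operator norm, and $\langle k\rangle=k+1$.

By (S1), the evolution operator of $\dot y=Ay$ satisfies $|U(t,s)|\le Ce^{-2a(t-s)}$ for $t\ge s$, with some $a>0$. On $L^\infty(\mathbb R;\mathbb C^n)$ define

$$Rg(t)=\int_{-\infty}^tU(t,s)g(s)\,ds,\qquad Kg=R(Bg^\tau).$$

Thus $Rg$ is the unique bounded solution of $\dot y=Ay+g$.

Let $X=L^\infty([0,1);\mathbb C^n)$, and identify $g$ with the sequence $g^{[j]}=g(j+\cdot)\in X$, $j\in\mathbb Z$. Then $(Kg)^{[m]}=\sum_{j\ge0}K_jg^{[m-j]}$ with exponentially decaying operators $K_j$. The symbol $\hat K(\xi)=\sum_jK_je^{-ij\xi}$ is analytic and $2\pi$-periodic. It describes $K$ on functions with $g(t+1)=e^{i\xi}g(t)$, and it is compact by the Arzelà–Ascoli theorem.

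**Lemma 2.** *For $\xi\in[-\pi,\pi]\setminus\{0\}$, the spectral radius of $\hat K(\xi)$ is less than $1$. The operator $\hat K(0)$ has the algebraically simple eigenvalue $1$, with eigenfunction $\dot p$, and the rest of its spectrum lies inside the unit circle. For small $\xi$ this eigenvalue continues as*

$$\lambda(\xi)=\exp\big(-ic\xi-\tfrac12\sigma^2\xi^2-i\beta\xi^3+O(\xi^4)\big),\qquad c=c_0+\tau.\tag{6}$$

*Proof.* For periodic $y$ and $\lambda\ne0$, the equation $K(e^{i\xi t}y)=\lambda e^{i\xi t}y$ is (2) with $\mu=i\xi$ and $z=e^{-i\xi\tau}/\lambda$. So everything except simplicity follows from (S3) and (3). The eigenspace of $1$ is spanned by $\dot p$, by Theorem A.

Suppose that there is a Jordan chain, that is, a periodic $y_1$ with $y_1-Ky_1=\dot p$. Then $y_z=\dot p+(z-1)y_1$ is $C^1$ and periodic, and

$$\dot y_z-Ay_z-zBy_z^\tau=-(z-1)^2By_1^\tau.$$

Recall the construction $h=\det\Delta$ in [1, §3]. One solves (2) with prescribed restart values $v=(v_j)$ at the points $t_j$ of a fine partition, allowing jumps there. The operator of this problem is boundedly invertible [1, Lemma 7], and $\Delta(\mu,z)v$ is the vector of jumps.

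Take $v(z)=(y_z(t_j))_j$. The corresponding solution differs from $y_z$ by $O((z-1)^2)$, so $\Delta(0,z)v(z)=O((z-1)^2)$. By uniqueness, $v(1)\ne0$. Multiplying by the adjugate of $\Delta$ gives $h(0,z)=O((z-1)^2)$, contrary to (S2). ∎

For small $\xi$, write the spectral projection belonging to $\lambda(\xi)$ as

$$\mathcal P(\xi)g=e^{i\xi t}\,y(t,\xi)\,y^*_\xi(g).$$

Here $y(\cdot,\xi)$ is continuous and $1$-periodic, $y(\cdot,0)=\dot p$, and $y_\xi^*\in X^*$. We normalise by $e^{i\xi t}y(t,\xi)=\mathcal P(\xi)\dot p$ on $[0,1)$. Then $y$ and $y^*$ are analytic in $\xi$, and $\xi\mapsto-\xi$ acts by complex conjugation.

Call a positive function $m$ *slow* if it is bounded, bounded away from $0$, and satisfies $m(s)\le C_m(1+|t-s|)\,m(t)$ for all $s,t$. Call an operator $T$ *local* if, for slow $m$ and $d\in\{1,2\}$, the bound $|g|\le m^d$ implies $|Tg|\le Cm^d$, with $C$ depending only on $T$ and $C_m$. Any operator whose kernel is $O((1+|t-s|)^{-4})$ is local. In particular $R$ and $K$ are local.

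Let $G$ be the Gaussian average $G\psi(t)=\mathbb E\,\psi(t-Y)$, where $Y$ is normal with mean $c$ and variance $\sigma^2$.

**Lemma 3.** *Let $\sigma>0$. There are real bounded operators $\Pi$ (vector to scalar functions), $J$ (scalar to vector functions), $P$ and $D$, and a number $r<1$, with the following properties. The operators $\Pi$ and $J$ are local. The operators $P$ and $D$ are convolutions with Schwartz functions, and $P1=1$. For $k\ge1$,*

$$K^k=(\dot p+J\partial)P^k\Pi+W_k,\qquad\|W_k\|\le Cr^k,\tag{7}$$

$$\|\partial^dP^k\|\le Ck^{-d/2}\qquad(d=0,1,2).\tag{8}$$

*Moreover,*

$$P-G=\partial^3D,\qquad\|\partial^dG^kD\|\le C\langle k\rangle^{-d/2}\qquad(k\ge0,\ 0\le d\le3).\tag{9}$$

*Proof.* Choose $\xi_0\in(0,\pi)$ so small that, for $|\xi|\le\xi_0$, the objects above are defined, $|\lambda|\le e^{-\sigma^2\xi^2/4}$, and $\hat K(I-\mathcal P)$ has spectral radius less than $1$. Take even functions $\chi,\chi_1\in C_c^\infty((-\xi_0,\xi_0);[0,1])$ with $\chi=1$ near $0$ and $\chi_1=1$ on $\operatorname{supp}\chi$.

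Let $P$ be the Fourier multiplier with symbol $\chi_1\lambda$, and set

$$\Pi g(t)=\sum_{j\in\mathbb Z}\frac1{2\pi}\int\chi(\xi)e^{i\xi(t-j)}y_\xi^*(g^{[j]})\,d\xi,$$

$$J\psi(t)=\int\Big[\frac1{2\pi}\int\chi_1(\xi)\frac{y(t,\xi)-\dot p(t)}{i\xi}e^{i\xi(t-s)}d\xi\Big]\psi(s)\,ds.$$

Integration by parts in $\xi$ gives decay faster than any power of $|t-j|$ or $|t-s|$. So $\Pi$ and $J$ are local. The operators are real by the conjugation symmetry.

For $\xi\in\operatorname{supp}\chi$ we have $(\dot p+J\partial)P^ke^{i\xi t}=\lambda^ke^{i\xi t}y(t,\xi)$. Hence $(\dot p+J\partial)P^k\Pi$ is the convolution on $\ell^\infty(\mathbb Z;X)$ with symbol $\chi\lambda^k\mathcal P$. The symbol of $W_k$ is therefore

$$\chi\,(\hat K(I-\mathcal P))^k+(1-\chi)\hat K^k.$$

By Lemma 2 and compactness, the two operators being raised to the power $k$ have spectral radius less than some $r<1$ on the supports of their cutoffs. Cauchy's formula on the circle of radius $r$ bounds the symbol and its first two derivatives by $Cr^k$. Its $j$-th Fourier coefficient is thus $O(r^k(1+|j|)^{-2})$, which proves (7).

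For (8), put $\lambda_0=\chi_1\lambda e^{ic\xi}$. Then $|\lambda_0|\le e^{-\sigma^2\xi^2/4}$ and $|\lambda_0'|\le C|\xi|$. Up to a translation, $\partial^dP^k$ has the symbol $q=(i\xi)^d\lambda_0^k$, and

$$\|q\|_{L^2}\le Ck^{-d/2-1/4},\qquad\|q'\|_{L^2}\le Ck^{-d/2+1/4}.$$

The $L^1$ norm of the kernel is at most $C(\|q\|_{L^2}\|q'\|_{L^2})^{1/2}$, by Cauchy–Schwarz and Plancherel. This gives (8).

By (6), the symbol of $P-G$ is a Schwartz function that is $O(\xi^3)$ at $0$. Dividing it by $(i\xi)^3$ defines $D$. The bound in (9) follows by differentiating the Gaussian kernel of $G^k$ if $k\ge1$, and the kernel of $D$ if $k=0$. ∎

## 4. The nonlinear round-trip map

If $u$ is continuous and $\|u-p\|$ is small, the equation

$$\dot u_+=f(u_+,u^\tau)\quad\text{on }\mathbb R$$

has a unique solution $u_+=F(u)$ uniformly near $p$, and $\|F(u)-p\|\le C\|u-p\|$. This follows by applying the contraction principle to $w=R\big(f(p+w,u^\tau)-\dot p-Aw\big)$. The map $F$ does not depend on $N$.

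The next lemma shows that, after a change of time, the nonlinear error involves only derivatives and increments of the phase.

**Lemma 4.** *Let $u_+=F(u)$, and let $\theta,\theta_+$ be bounded real $C^1$ functions. Put*

$$v(s)=u(s+\theta(s))-p(s),\qquad v_+(s)=u_+(s+\theta_+(s))-p(s).$$

*Suppose that $m$ is slow and that $|v|,|\theta'|,|\theta_+-\theta|\le m$. If $\|u-p\|+\|\theta\|+\|m\|$ is small enough, then*

$$\big|(v_+-\dot p\,\theta_+)-K(v-\dot p\,\theta)\big|\le Cm^2.$$

*The smallness threshold and $C$ depend on $m$ only through $C_m$.*

*Proof.* Put $w(s)=u_+(s+\theta^\tau(s))-p(s)$, so that $\|w\|$ is small. Since $u(s+\theta^\tau(s)-\tau)=(p+v)(s-\tau)$, we have

$$\dot w=(1+(\theta^\tau)')f(p+w,p^\tau+v^\tau)-\dot p=Aw+Bv^\tau+\dot p\,(\theta^\tau)'+q,$$

with $|q|\le C(|w|+m)^2$. Hence $w=Kv+R(\dot p\,(\theta^\tau)')+Rq$.

By locality, the finite number $\Omega=\sup|w|/m$ satisfies $\Omega\le C+C(\|w\|+\|m\|)(\Omega+1)$. So $\Omega\le C$. It follows that $|w|+|\dot w|\le Cm$ and $|Rq|\le Cm^2$.

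From $\ddot p=A\dot p+B\dot p^\tau$ we get $\dot p\,\theta^\tau=K(\dot p\,\theta)+R(\dot p\,(\theta^\tau)')$. Subtracting,

$$w-\dot p\,\theta^\tau=K(v-\dot p\,\theta)+O(m^2).\tag{10}$$

For fixed $s$, let $d$ solve $d+\theta^\tau(s+d)=\theta_+(s)$. Since $\|\theta'\|\le1/2$, we have $|d|\le2|\theta_+-\theta^\tau|(s)\le Cm(s)$. Consequently $d=\theta_+(s)-\theta^\tau(s)+O(m(s)^2)$, and

$$v_+(s)=(p+w)(s+d)-p(s)=w(s)+\dot p(s)\big(\theta_+(s)-\theta^\tau(s)\big)+O(m(s)^2).$$

Combining this with (10) proves the lemma. ∎

**Proposition 5.** *Let $\sigma>0$. There are $\varepsilon_*,C>0$ with the following property. If $u_0$ is continuous and $\varepsilon=\|u_0-p\|\le\varepsilon_*$, then $u_k=F^k(u_0)$ is defined for all $k\geq0$, and there are smooth real functions $\theta_k$ with*

$$\|u_k-p\|+\|\theta_k\|\le C\varepsilon,\tag{11}$$

$$|u_k(s)-p(s-\theta_k(t))|\le C\varepsilon\langle k\rangle^{-1/2}\qquad(|s-t|\le2),\tag{12}$$

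$$|\theta_l|\le\big(G^{l-i}(\theta_i^2)\big)^{1/2}+C\varepsilon\,i^{-1/4}\qquad(1\le i\le l\le2i).\tag{13}$$

*The last inequality holds pointwise on $\mathbb R$.*

*Proof.* Assume $\varepsilon>0$. Starting with $\theta_0=0$, define recursively

$$v_j(s)=u_j(s+\theta_j(s))-p(s),\qquad z_j=v_j-\dot p\,\theta_j,$$

$$g_0=z_0,\qquad g_j=z_j-Kz_{j-1}\quad(j\geq1),$$

$$\nu_j=-P\Pi g_j,\qquad\theta_{j+1}=P\theta_j+\nu_j.$$

Then $\theta_j=-\sum_{q<j}P^{j-q}\Pi g_q$ and $z_j=\sum_{q\le j}K^{j-q}g_q$. By (7),

$$v_j=g_j-J\theta_j'+\sum_{q<j}W_{j-q}\,g_q.\tag{14}$$

We prove by induction that $u_j$ is defined and

$$\|\theta_j\|\le M\varepsilon,\qquad\|g_j\|\le\varepsilon/\langle j\rangle.\tag{15}$$

The constant $M\ge1$ is chosen in Step 3, and $\varepsilon_*$ is chosen after $M$. **In Steps 1–3, the constants $C$ do not depend on $M$, $\varepsilon$ or the indices.** The case $j=0$ is clear. Suppose that (15) holds for all $j<k$.

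*Step 1: the bound on $g_k$.* For $j\le k$, (8) gives

$$\|\theta_j''\|\le C\varepsilon\sum_{q<j}(j-q)^{-1}\langle q\rangle^{-1}\le C\varepsilon\langle j\rangle^{-7/8}.\tag{16}$$

For $1\le j\le k$ and $i=\lfloor j/2\rfloor$, write $\theta_j=P^{j-i}\theta_i-\sum_{i\le q<j}P^{j-q}\Pi g_q$. Then (8) and (15) give

$$\|\theta_j'\|\le CM\varepsilon\langle j\rangle^{-1/2}.\tag{17}$$

Set $m_j=|\theta_j'|+\varepsilon\langle j\rangle^{-7/8}$. By (16), $m_j$ is slow, with $C_{m_j}\leq C$.

Let $j<k$. By (14), (15) and the locality of $J$,

$$|v_j|\le Cm_j.\tag{18}$$

Since $s\mapsto s+\theta_j(s)$ is onto, $\|u_j-p\|\le\|v_j\|+C\|\theta_j\|\le CM\varepsilon$. In particular $u_k$ is defined.

Next, $\theta_{j+1}-\theta_j=(P-I)\theta_j+\nu_j$, and $\|\nu_j\|+\|\nu_j'\|\le C\varepsilon/\langle j\rangle$. Taylor's formula, $P1=1$ and (16) give

$$|\theta_{j+1}-\theta_j|\le Cm_j,\qquad\|\theta_{j+1}'-\theta_j'\|\le C\varepsilon\langle j\rangle^{-7/8}.$$

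The second bound implies $m_j\le Cm_{j+1}$. Lemma 4, applied with $m=Cm_j$, now yields

$$|g_{j+1}|\le Cm_{j+1}^2\qquad(j<k).\tag{19}$$

By (17), $\|g_k\|\le CM^2\varepsilon^2/\langle k\rangle$. This is at most $\varepsilon/\langle k\rangle$ if $\varepsilon_*$ is small.

*Step 2: (13) holds for $l\le k$.* Fix $1\le i<l\le\min(2i,k)$. Define

$$\psi_i=\theta_i,\qquad\psi_{j+1}=G\psi_j+\nu_j\quad(i\le j<l).$$

By (9), for $i\le j\le l$,

$$\theta_j-\psi_j=\sum_{q=i}^{j-1}G^{j-1-q}(P-G)\theta_q=\sum_{q=i}^{j-1}\partial\,G^{j-1-q}D\,\theta_q''.$$

Using (9) and (16), we get $\|\partial^d(\theta_j-\psi_j)\|\le C\varepsilon i^{-7/8}\sum_{q=1}^iq^{-(d+1)/2}$ for $d=0,1,2$. With $\eta=\varepsilon i^{-3/4}$, this gives

$$\|\theta_j-\psi_j\|\le C\varepsilon i^{-3/8},\qquad\|\theta_j'-\psi_j'\|+\|\psi_j''\|\le C\eta.\tag{20}$$

Let $i\le j<l$. By (19), the locality of $P$ and $\Pi$, and (20),

$$|\nu_j|\le Cm_j^2\le C(\psi_j'^2+\eta^2).$$

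Also $\|2G\psi_j+\nu_j\|\le CM\varepsilon$.

The quantity $V_j=G(\psi_j^2)-(G\psi_j)^2$, evaluated at $t$, is the variance of

$$\psi_j(t-Y)=\psi_j(t)-\psi_j'(t)Y+O(\eta Y^2).$$

Therefore $V_j\ge\frac12\sigma^2\psi_j'^2-C\eta^2$. It follows that

$$\begin{aligned}\psi_{j+1}^2&=G(\psi_j^2)-V_j+\nu_j(2G\psi_j+\nu_j)\\&\le G(\psi_j^2)-\big(\tfrac12\sigma^2-CM\varepsilon\big)\psi_j'^2+C(1+M\varepsilon)\eta^2\\&\le G(\psi_j^2)+C\eta^2,\end{aligned}$$

provided that $M\varepsilon_*$ is small. Since $G$ preserves positivity and constants, iteration gives

$$\psi_l^2\le G^{l-i}(\theta_i^2)+Ci\eta^2=G^{l-i}(\theta_i^2)+C\varepsilon^2i^{-1/2}.$$

Together with (20), this proves (13).

*Step 3: the bound on $\theta_k$.* We have $\|\theta_1\|\le C\varepsilon$. Apply (13) along $1,2,4,\dots,2^{\lfloor\log_2k\rfloor},k$. This gives

$$\|\theta_k\|\le C\varepsilon+C\varepsilon\sum_{q\ge0}2^{-q/4}\le C'\varepsilon,$$

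with $C'$ independent of $M$. Choosing $M=\max(1,C')$ closes the induction.

Estimates (11) and (13) are now proved. For (12), write $s=s'+\theta_k(s')$. Then $u_k(s)=p(s-\theta_k(s'))+v_k(s')$ and $|s'-t|\le3$. So (12) follows from (17) and (18). ∎

## 5. Proof of Theorem B

### 5.1 Sufficiency of σ > 0

For each fixed $N$, Theorem A and the principle of linearised stability give (4) and (5), with constants depending on $N$. It therefore suffices to treat $N\ge N_0$, for an $N_0$ chosen below. All constants in this subsection are independent of $N$ and of the time $T$.

**A local phase.** The function $\Gamma(\theta)=\int_0^1\dot p(s)\cdot(p(s-\theta)-p(s))\,ds$ has $\Gamma(0)=0$ and $\Gamma'(0)\ne0$. For $u$ near $p$ on $[t-1,t]$, define

$$\vartheta[u](t)=\Gamma^{-1}\Big(\int_{t-1}^t\dot p(s)\cdot(u(s)-p(s))\,ds\Big).$$

This is a Lipschitz function of $u|_{[t-1,t]}$, uniformly in $t$. It commutes with integer shifts, and $\vartheta[p(\cdot-\theta)]=\theta$ for small constant $\theta$.

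**Step 1: comparison with the iterates of $F$.** Let $x$ solve (1) up to time $T$. Suppose that $E=\max_{[-L,T]}|x-p|\le E_*$, where $E_*\le\varepsilon_*$ is small. Extend $x-p$ to $\mathbb R$ by its endpoint values, and add $p$. This gives a function $u_0$ with $\|u_0-p\|=E$. Let $u_j,\theta_j$ be as in Proposition 5.

For $j\ge1$ with $jN\le T$, the function $x_j=x(\cdot+jN)$ solves $\dot x_j=f(x_j,x_{j-1}^\tau)$ on $[0,T-jN]$. Put

$$d_j=\max_{-1\le s\le T-jN}e^{as}|x_j(s)-u_j(s)|.$$

Then $d_0=0$. By (11), $|x_j-u_j|\le CE$ on $[-1,0]$. Variation of constants gives $d_j\le CE+CEd_j+Cd_{j-1}$. For small $E_*$, it follows that $d_j\le C_1^jE$ for some constant $C_1$.

Hence there is a constant $b\ge|c|+2$ such that, for all $k\ge1$,

$$|x(s+jN)-u_j(s)|\le Ee^{-k}\qquad(0\le j\le2k,\quad bk-2\le s\le T-jN).\tag{21}$$

Take $N_0\ge2b$.

**Step 2: two estimates for $x$.** Write $\vartheta=\vartheta[x]$. For $3N\le t\le T$, set $k=\lfloor t/(3N)\rfloor$ and $s=t-2kN$. Then $k\ge t/(6N)$ and $s\ge kN\ge2bk$.

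By (12) and (21) with $j=2k$, we have $\vartheta(t)=\theta_{2k}(s)+O(Ek^{-1/2})$, and

$$\max_{[t-2,t]}|x-p(\cdot-\vartheta(t))|\le CE(t/N)^{-1/2}.\tag{22}$$

If $|s'-s|\le bk$, then $s'\ge bk$ and $s'+kN\le t-kN/2\le\frac{11}{12}t$. So (12) and (21) with $j=k$ give $\theta_k(s')=\vartheta(s'+kN)+O(Ek^{-1/2})$.

By Chebyshev's inequality, the kernel of $G^k$ has mass at most $\sigma^2/k$ outside $[-bk,bk]$. Thus (11) and (13), with $i=k$ and $l=2k$, give

$$|\vartheta(t)|\le\max_{[0,\,11t/12]}|\vartheta|+CE(t/N)^{-1/4}.\tag{23}$$

**Step 3: the uniform bound.** Let $\rho\ge3$ be an integer. On an interval of length $L$, equation (1) is an ordinary differential equation with a known input. By (S1) and variation of constants, a sufficiently small deviation from $p$ grows on such an interval by at most a factor $C_0\geq1$, independent of $L$. So, if $\varepsilon$ is small depending only on $\rho$, the solution exists on $[-L,\rho N]$ and satisfies $|x-p|\le C_0^\rho\varepsilon$ there.

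If $T>\rho N$, apply (23) on the successive intervals with endpoints $(12/11)^q\rho N$, $q\ge0$. The errors form a geometric series, so

$$\max_{[0,T]}|\vartheta|\le CC_0^\rho\varepsilon+CE\rho^{-1/4}.$$

Using (22), we obtain in all cases

$$E\le CC_0^\rho\varepsilon+CE\rho^{-1/4},$$

with $C$ independent of $\rho$. Fix $\rho$ so that the last term is at most $E/2$. Then $E\le C_2\varepsilon$ for a constant $C_2$.

Choose $\delta$ small, with $C_2\delta<E_*$. By continuity in $T$, the quantity $E$ never reaches $E_*$. So $x$ is global, $|x-p|\le C_2\varepsilon$, and (22) holds for all $t\ge3N$ with $E$ replaced by $C_2\varepsilon$. This proves (5) without its exponential factor.

**Step 4: exponential decay.** Applying the local phase at time $t-1$ to (22) gives

$$|\vartheta(t)-\vartheta(t-1)|\le C\varepsilon(t/N)^{-1/2}\qquad(t\ge3N).$$

Let $t_1=QN^3$, with $Q$ a large integer, and let $\alpha_1=\vartheta(t_1)$. Summing at most $N+3$ increments and using (22), we get

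$$\max_{[t_1-L-1,\;t_1+1]}|x-p(\cdot-\alpha_1)|\le CN\varepsilon(QN^2)^{-1/2}=C\varepsilon Q^{-1/2}.$$

Fix $Q$, independent of $N$, so that this is at most $\varepsilon/2$. We have $|\alpha_1|\le C\varepsilon\le1$, and $t_1$ is an integer. So the solution $x(\cdot+t_1+\alpha_1)$ has its history within $\varepsilon/2$ of $p$.

Iterating gives numbers $\alpha_q$ with $|\alpha_q|\le C2^{-q}\varepsilon$, and times $T_q=qt_1+\alpha_1+\dots+\alpha_q$, such that $x(\cdot+T_q)$ has its history within $2^{-q}\varepsilon$ of $p$. For small $\delta$ we have $|T_q-qt_1|\le1$.

Put $\alpha=\sum_q\alpha_q$. Step 3, applied to $x(\cdot+T_q)$, gives

$$|x(t)-p(t-\alpha)|\le C2^{-q}\varepsilon\qquad(t\ge qt_1).$$

Taking $q=\lfloor t/t_1\rfloor$ proves (4). For (5), take $q=\lfloor t/(2t_1)\rfloor$, so that $t-T_q\ge t/4$, and apply the algebraic estimate of Step 3 to $x(\cdot+T_q)$.

### 5.2 Necessity and optimality

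We use the slow exponents found in [1]. For large $L$, the contraction principle gives a solution $\mu_N=2\pi i/L+O(L^{-2})$ of $L\mu=2\pi i+\zeta(\mu)$. It is a Floquet exponent, and $e^{\mu_N}\ne1$. Since $\operatorname{Re}\zeta(\mu)=\operatorname{Re}\zeta(i\operatorname{Im}\mu)+O(|\operatorname{Re}\mu|)$, expansion (3) gives

$$\operatorname{Re}\mu_N=-2\pi^2\sigma^2L^{-3}+O(L^{-4}).$$

Suppose that (4) holds with a rate $\kappa_N$ in place of $\kappa/\ell^3$. Then $|x(t+1)-x(t)|\le2C\varepsilon e^{-\kappa_Nt}$. Differentiating with respect to the history at $p$, we see that every solution of the linearised equation satisfies $y(t+1)-y(t)=O(e^{-\kappa_Nt})$. Hence

$$\kappa_N\le-\operatorname{Re}\mu_N=2\pi^2\sigma^2L^{-3}+O(L^{-4}).$$

So (b) implies (a), and the order $\ell^{-3}$ is optimal. ∎

## 6. Proof of Theorem C, and examples

The mechanism is the one behind Thomée's theorem on maximum-norm instability of difference schemes [14].

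*Proof of Theorem C.* Suppose that $C_N\le C$ along a sequence $N\to\infty$. Then the linearised equation obeys the same bound.

Let $g$ be continuous with compact support in $(-\infty,-1]$. For large $N$, the locally finite sum $y=\sum_{j\ge0}(K^jg)(\cdot-jN)$ solves the linearised equation with history $g$. Each $K^jg$ vanishes to the left of $\operatorname{supp}g$ and tends to $0$ at $+\infty$. So, for fixed $k$ and $t$, we have $y(t+kN)\to K^kg(t)$ as $N\to\infty$. Hence $\|K^kg\|\le C\|g\|$ for all $k$. By integer shifts and dominated convergence, this extends to all bounded continuous $g$, and, after doubling $C$, to complex $g$.

Fix finitely many $a_j\in\mathbb C$ and $\eta_j\in\mathbb R$. Apply the bound to

$$g(t)=\sum_ja_je^{i\xi_jt}y(t,\xi_j),\qquad\xi_j=k^{-1/3}\eta_j,$$

where $y(t,\xi)$ is the eigenfunction from Section 3. Evaluate $K^kg$ at a point $t$ with $|t-ck|\le1$ and $|\dot p(t)|=\|\dot p\|$. Letting $k\to\infty$ and using (6) with $\sigma=0$, we obtain

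$$\Big|\sum_ja_je^{-i\beta\eta_j^3}\Big|\le C\sup_{s\in\mathbb R}\Big|\sum_ja_je^{i\eta_js}\Big|.$$

A continuous function of $\eta$ that satisfies these inequalities for all finite families is the Fourier transform of a finite measure [15, Theorem 1.9.1]. It is therefore uniformly continuous. But $e^{-i\beta\eta^3}$ is not uniformly continuous when $\beta\ne0$. ∎

**Examples.** Let $\mathcal D(s)=1+d_1s+\dots+d_ns^n$ be a real polynomial of degree $n\ge2$, with all roots in the open left half-plane. For an angle $\phi\in\mathbb R/\mathbb Z$, consider

$$d_1(\dot\phi-1)+d_2\ddot\phi+\dots+d_n\phi^{(n)}=\frac1{2\pi}\sin\big(2\pi(\phi(t-L)-\phi(t))\big).$$

The state space $(\mathbb R/\mathbb Z)\times\mathbb R^{n-1}$ is diffeomorphic to an open subset of $\mathbb R^n$, so this equation has the form (1). It has the $1$-periodic solution $\phi=t$, with $\tau=1$.

The linearisation is $\mathcal D(\partial)y=y(\cdot-L)$. So $h(\mu,z)=0$ exactly when $z=\mathcal D(\mu+2\pi ik)$ for some $k\in\mathbb Z$, and (S1) holds.

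In both examples below, $\mathcal D(2\pi ik)\neq1$ for $k\ne0$, and $\mathcal D(\mu)-e^{-L\mu}$ has a simple zero at $0$. So the multiplier $1$ is simple and $\nabla h(0,1)\ne0$. Since $h(\mu,\mathcal D(\mu))\equiv0$ near $0$, condition (S2) follows.

1. Let $\mathcal D(s)=1+\sqrt2\,s+s^2$. Then $|\mathcal D(i\omega)|^2=1+\omega^4$, so (S3) holds. Moreover,
$$\zeta(\mu)=-\log\mathcal D(\mu)=-\sqrt2\,\mu+\tfrac{\sqrt2}3\mu^3+O(\mu^4).$$
The orbit is stable for every $N$ by Theorem A. Its transient amplification is unbounded as $N\to\infty$ by Theorem C.

2. Let $\mathcal D(s)=\frac12(1+w)(2+w+w^2)$ with $w=2s/\pi$. With $\nu=2\omega/\pi$,
$$|\mathcal D(i\omega)|^2=1+\tfrac14\nu^2(1-\nu^2)^2,\qquad\mathcal D(i\pi/2)=i.$$
So (U) fails and $Z=\{\pm(\pi/2,-\pi/2)\}$. The theorem of [1] does not decide this case. By Theorem A, the orbit is stable exactly when $L\not\equiv3\pmod4$.
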